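# Phase Gradients, Defect Correlations, and the Complex Ginzburg–Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a perimeter law for the defects of the two-dimensional, anisotropic complex Ginzburg–Landau equation, valid for every bounded solution that exists for all time. In every statistically homogeneous state, the net charge of a region of size $L$ is then $o(L)$ in mean, whereas generic scale invariance requires fluctuations of order $L$. If the logarithm of the amplitude has a finite mean, we prove that a tail $f(\theta)g(r)$ of the defect–defect correlation function must be integrable, whatever its angular dependence.

## 1. Introduction

Extended systems driven away from equilibrium often settle into states that are disordered in both space and time [1]. In oscillatory media this disorder is carried by topological defects, which are continually created and destroyed in pairs [2]. Their net charge is conserved, so one may ask whether it behaves at long wavelengths like other conserved densities. If it did, the theory of generic scale invariance [3] would give it power-law correlations.

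Roberts, Bodenschatz, and Sethna [4] found no such power law in simulations of the complex Ginzburg–Landau equation, and gave a topological explanation. They supposed that each excess defect sends an arm of fixed width through the boundary of a region, so that a disc of radius $L$ holds a net charge of at most a constant times $L$. They deduced that a correlation tail $f(\theta)/r^\alpha$ with $\int f\,d\theta\ne0$ must have $\alpha>2$.

Suppressed fluctuations of this kind are now called hyperuniform [5]. They have been established for the charged zeros of various Gaussian fields [6]. They are also known to follow when the charge is the curl or divergence of a field with suitable second moments [7,8]. For deterministic defect turbulence neither Gaussian statistics nor such moments are available, since the phase gradient is singular and can be large wherever the amplitude is small. Kukavica bounded winding numbers and level sets on the attractor of a finite box, and vortex degrees of steady solutions [9]. We know of no earlier bound for the two-dimensional dynamics that is local and independent of the system size.

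In this paper we will derive the perimeter law from the equation of motion, with no assumption about the arms. We will then show that generic scale invariance fails in every homogeneous state. Finally, we will bound the correlation function without any condition on the angular mean of its tail.

## 2. The Complex Ginzburg–Landau Equation

We write the equation as

$$\partial_tA=A-(1+ic)|A|^2A+\mathcal LA,\qquad \mathcal L=a_1\partial_1^2+a_2\partial_2^2,\qquad a_j=1+ib_j, \tag{1}$$

with $x=(x_1,x_2)\in\mathbb R^2$ and arbitrary real $b_1,b_2,c$. By a *solution* we mean a smooth solution, defined for all real $t$, with $|A|\le M$. Orbits on a bounded attractor, in the plane or in a periodic box, are of this kind. (For $b_1=b_2$, bounds $M$ independent of the box are given in [10].) Constants $C$ depend only on $b_1,b_2,c,M$ unless we say otherwise. We examine the field at an arbitrary time, which we call $t=0$, and assume that $A(\cdot,0)\not\equiv0$.

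The phase gradient and the charge density are

$$u=\operatorname{Im}\frac{\nabla A}{A},\qquad \rho=\frac1{2\pi}(\partial_1u_2-\partial_2u_1). \tag{2}$$

We will see that $u$ is locally integrable, so $\rho$ is a distribution. When the zeros of $A$ are isolated, Stokes' theorem identifies $\rho$ with the density $\rho_+-\rho_-$ of [4], counted with multiplicity. By the coarea formula, $\pi^{-1}\int|u|$ is the length of the lines $\operatorname{Re}(e^{i\psi}A)=0$, averaged over $\psi$. It therefore measures the total length of the arms.

The charge seen through a window $w$ of size $L$ is

$$Q_L[w]=\int w(x/L)\rho\,dx=\frac L{2\pi}\int u(Lx)\cdot m_w(dx),\qquad m_w=(\partial_2w,-\partial_1w). \tag{3}$$

A *smooth window* is a real, smooth function of compact support. We also allow the indicator of the unit disc, for which the last expression is the winding number around a circle of radius $L$.

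Regions of small amplitude, or holes, need special attention. We measure them by

$$h(x)=\min_y\left\{|x-y|+\log\frac M{|A(y,0)|}\right\}. \tag{4}$$

This function has Lipschitz constant 1 and satisfies $0\le h(x)\le\log(M/|A(x,0)|)$. It is of order one near any point where the amplitude is of order one.

## 3. Generic Scale Invariance

In the hydrodynamic theory [3], a conserved density diffuses anisotropically and is driven by conserving noise. At long wavelengths it is Gaussian, with structure factor

$$S(k)\simeq\frac{D_1k_1^2+D_2k_2^2}{\Gamma_1k_1^2+\Gamma_2k_2^2}, \tag{5}$$

where $\Gamma_j$ are diffusion constants and $D_j$ are noise strengths. This makes two predictions. First, $Q_L/L$ tends to a Gaussian variable with nonzero variance. Second, unless the ratio (5) is constant,

$$G_\rho(x)\equiv\langle\rho(x)\rho(0)\rangle\simeq f(\theta)/r^2 \tag{6}$$

in polar coordinates.

The angular average of (5) transforms into a delta function, so the function $f$ in (6) has zero mean. The condition $\int f\,d\theta\neq0$, on which the longer version of [4] comments, thus leaves out exactly this tail. The perimeter bound alone does not conflict with (5) either, since both allow $Q_L$ to be of order $L$. We need both to prove that bound and to improve it to $o(L)$.

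## 4. Dynamical Constraints

Our main result holds for individual solutions.

**Theorem 1.** *For every solution and every disc $B(x,L)$,*

$$\int_{B(x,L)}|u|\le CL\,\bigl(1+L+h(x)\bigr). \tag{7}$$

In particular, the absolute net charge in $B(x,r)$, averaged over $0<r<L$, is at most $C(1+L+h(x))$.

Neither $L$ nor $h$ can be dropped from the bracket. Plane waves require the first. For the second, take $b_1=b_2=c$ and the $n$-armed vortices $A=e^{-ict}F_n(r)e^{in\theta}$, for which $0\le F_n\le1$ and $\int(1-F_n^2)^2dx=2\pi n^2$ [11]. This identity forces $F_n^2\ge1/2$ somewhere in $r\le3n$, so $h(0)\le 3n+1$. The left side of (7) is $2\pi nL$. For these parameters, therefore, no single arm width works for all solutions.

To prove (7) we follow the strategy of Donnelly and Fefferman [12], which combines a growth estimate with analyticity. We will show that $A$ is analytic on the scale $R$ inside a hole of size $R$, and that $\log|A|$ falls there only to order $-R$. The linear dependence on $R$ is essential. For general bounded complex potentials the best exponent is $R^{4/3}$, up to a logarithm [13], so we must use the fact that the nonlinearity switches off inside the hole.

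### 4.1 Rescaling

Set $A(x,t)=MU(Kx,K^2t)$. Given $\varepsilon\le1$, we can choose $K\geq1$ so that

$$PU\equiv(\partial_t-\mathcal L-\lambda)U=-\lambda'|U|^2U,\qquad |U|\le1,\qquad 0<\lambda\le\varepsilon,\quad|\lambda'|\le\varepsilon. \tag{8}$$

We will fix $\varepsilon$ last, and no constant chosen before then depends on it. Write $z=(t,x)$, and let $Z_R(x)$ be the closed cylinder $|x'-x|\le R$, $-R\le t\le0$.

We use three standard parabolic estimates [14]. For any smooth $F$, with suprema over $|x'-x|\le r$, $t-r^2\le t'\le t$,

$$|\nabla F(z)|\le C\left(r^{-1}\sup|F|+r\sup|(\partial_t-\mathcal L)F|\right). \tag{9}$$

Since $|(\partial_t-\mathcal L)U|\le2|U|$, we also have

$$|U(z)|^2\le C\int_{|z'-z|\le1}|U|^2dz', \tag{10}$$

$$|U(x,t+s)|\le Ce^{C\gamma^2s}\sup_ye^{-\gamma|x-y|}|U(y,t)|\qquad(s\ge0,\ \gamma\ge1). \tag{11}$$

The last follows from Duhamel's formula, the Gaussian bound on the kernel of $e^{s\mathcal L}$, and Gronwall's inequality.

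### 4.2 Analyticity

Let $\mathbb D(x,r)\subset\mathbb C^2$ be the closed polydisc with center $x$ and radius $r$.

**Lemma 1.** *There is $\delta\in(0,1)$ such that $U(\cdot,0)$ extends holomorphically to a neighborhood of $\mathbb D(x,4\delta R)$, with modulus at most 2 on that polydisc, if either (a) $\varepsilon R^2\le1$, or (b) $R\ge6$ and $|U|\le e^{-R}$ on $Z_R(x)$.*

*Proof.* The pair $\mathbf U=(U,\bar U)$ solves a parabolic system whose nonlinearity is polynomial in the two components. Consider any smooth solution of this system on $|x|\le1$, $-1\le t\le0$, with $|\lambda|,|\lambda'|\le1$ and with both components bounded by 1. Put

$$d=\min\bigl(1-|x|,\sqrt{1+t}\bigr),\qquad m_k=\sum_{|\nu|=k}\sup\frac{d^k|\partial_x^\nu\mathbf U|}{\nu!}.$$

Apply (9) to $\partial_x^\nu\mathbf U$ with $r=d/(k+2)$. On the corresponding cylinder, $d^{-k}$ increases by at most a factor $e$. Summing over $\nu$ and using the Leibniz rule gives

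$$m_{k+1}\le C\Bigl(m_k+\sum_{i+j+l=k}m_im_jm_l\Bigr).$$

With $\delta_1=\min(1,1/10C)$, induction on the partial sums yields $\sum_km_k\delta_1^k\le2m_0$. So $\mathbf U(\cdot,0)$ extends to the polydisc of radius $\delta_1$, and its bound at most doubles. Rescaling space by $R$ and time by $R^2$ proves case (a), with radius $\delta_1R$.

In case (b) we iterate. Suppose that $\mathbf U$ has been extended to imaginary parts $|y_j|\le n\delta_1/2$ over $Z_{R-n}(x)$, with bound $2^ne^{-R}\le1$. By the identity theorem, each translate $\mathbf U(\cdot+iy,\cdot)$ solves the same system. Applying the local result to these translates gives the same statement for $n+1$; the local extensions agree on their convex overlaps. After $\lfloor R/2\rfloor$ steps we reach imaginary parts of at least $\delta_1R/6$ over $B(x,R/2)$. Thus $\delta=\delta_1/32$ works in both cases. ∎

### 4.3 Contact with a weight

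We next show that $|U|$ cannot be touched from above by $e^{-\varphi}$ if $\varphi$ is convex in certain complex directions. This is a local form of the Carleman commutator argument [15].

Subscripts on $\varphi$ denote derivatives, with index 0 for time, and $\partial\varphi$ is the space–time gradient. For $\xi\in\mathbb R^2$ define $v_0=1$, $v_j=2a_j(\varphi_j-i\xi_j)$ for $j=1,2$, and

$$\Sigma(\xi)=\sum_{j=1}^2\left(\xi_j^2-2b_j\varphi_j\xi_j-\varphi_j^2\right)-\varphi_0,\qquad H(\xi)=\sum_{j,k=0}^2\varphi_{jk}\bar v_jv_k. \tag{12}$$

**Lemma 2.** *For each $\Lambda\ge1$ there is $\kappa_0>0$ with the following property. If $0<\kappa\le\kappa_0$, no smooth real $\varphi$ satisfies all three conditions below on a ball $|z-z_*|\le\ell\equiv\kappa^{-3/5}$.*

1. *$|\partial\varphi|\le\Lambda$, $|\partial^2\varphi|\le\Lambda\kappa$, and $|\partial^3\varphi|\le\Lambda\kappa^{9/5}$.*
2. *At $z_*$, $H(\xi)\ge\kappa/\Lambda$ whenever $|\Sigma(\xi)-\lambda|\le1/\Lambda$.*
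3. *$|PU|\le\kappa|U|$ and $e^\varphi|U|\le1$, and $e^\varphi|U|=1$ at $z_*$.*

*Proof.* Constants here may depend on $\Lambda$. Take $z_*=0$ and replace $\varphi$ by its quadratic Taylor polynomial, which changes it by at most $\Lambda$ on the ball. Then $F=e^\varphi U$ satisfies $|F(0)|=1$ and $|F|\le C$.

The conjugated operator is

$$T=e^\varphi Pe^{-\varphi}=D_0-a_1D_1^2-a_2D_2^2-\lambda,\qquad D_j=\partial_j-\varphi_j.$$

The $D_j$ commute with each other, and $[D_j^*,D_k]=2\varphi_{jk}$ is constant. With $V_0=1$ and $V_j=-2a_jD_j$, we find

$$T^*T-TT^*=2\sum_{j,k=0}^2\varphi_{jk}V_j^*V_k-8\sum_{j,k=1}^2\bar a_ja_k\varphi_{jk}^2. \tag{13}$$

Let $g$ be smooth and supported in the ball, and write $\|g\|_1^2=\|g\|^2+\|\nabla_x g\|^2$ with space–time $L^2$ norms. On the ball, $\partial\varphi$ differs from its central value by $O(\kappa^{2/5})$. If we freeze it at that value, $V_j$ has symbol $v_j$, and the symbol of $T$ has real part $\Sigma-\lambda$. Equation (13) and Plancherel's theorem therefore give

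$$\|Tg\|^2\ge2\int H|\hat g|^2-C\kappa^{7/5}\|g\|_1^2,\qquad 2\|Tg\|^2\ge\int(\Sigma-\lambda)^2|\hat g|^2-C\kappa^{4/5}\|g\|_1^2.$$

Where $|\Sigma-\lambda|\le1/\Lambda$, the vector $\xi$ is bounded and condition 2 applies. Elsewhere $(\Sigma-\lambda)^2\ge(1+|\xi|^2)/C$, while $|H|\le C\kappa(1+|\xi|^2)$. Hence, for a suitable constant $C'$ and all $\xi$,

$$2H+C'\kappa(\Sigma-\lambda)^2\ge\kappa(1+|\xi|^2)/C.$$

Adding $C'\kappa$ times the second estimate to the first, we obtain for small $\kappa$

$$\|Tg\|^2\ge\kappa\|g\|_1^2/C. \tag{14}$$

Now take

$$g=\chi F\exp\bigl(-\gamma\sqrt{1+|z|^2}\bigr),\qquad \gamma=\kappa^{11/20}.$$

Here $\chi$ is a cutoff with uniformly bounded derivatives, equal to 1 for $|z|\le\ell/4$ and to 0 for $|z|\ge\ell/2$. By (9), $|\nabla_xF|\le C$ on its support, and by (10), $\|g\|\ge1/C$. We have $|TF|\le\kappa|F|$. Commuting $T$ with the exponential produces terms bounded by $C\gamma(|g|+|\nabla_x g|)$, and commuting it with $\chi$ produces terms supported in $|z|\ge\ell/4$. Thus

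$$\|Tg\|\le C\gamma\|g\|_1+C\ell^{3/2}e^{-\gamma\ell/4}.$$

Since $\gamma\ell=\kappa^{-1/20}$, the last term is negligible. So $\|Tg\|^2\le C\kappa^{11/10}\|g\|_1^2$, which contradicts (14) for small $\kappa$. ∎

### 4.4 The depth of a hole

**Lemma 3.** *There are $R_0\ge6$ and $C$ such that, for small enough $\varepsilon$ and all $R\ge R_0$,*

$$\max_{Z_R(x)}|U|\ge e^{-R}\quad\Longrightarrow\quad\max_{|y-x|\le\delta R}|U(y,0)|\ge e^{-CR}. \tag{15}$$

We will slide a barrier until it touches $|U|$, and use Lemma 2 to locate the contact. The barrier is built from a Gaussian weight of the type used in parabolic unique continuation [16]. We add convexity where the potential is large, an idea also used by Koch and Tataru [17].

*Proof.* Take $x=0$. By (11) with $\gamma=1$, and since $|U|\le1$, there is a point $y$ with

$$|y|\le C_1R,\qquad|U(y,-2R)|\ge e^{-C_1R}, \tag{16}$$

where $C_1$ is a constant. The remaining constants are fixed in the order $\Theta,\tau_0,\eta,\Lambda,s_1,R_0,\varepsilon$.

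*The Gaussian weight.* Put $\beta=1/(16\max_j|a_j|^2)$ and $\Theta=3(C_1^2+C_1+1)$. For $\tau>0$ define

$$\phi(X,\tau)=\vartheta(\tau)-\frac{\beta|X|^2}{2\tau}-1,\qquad\vartheta(\tau)=\Theta\tau^{\beta/2-1}. \tag{17}$$

Here $\tau$ runs backward in time, so the index 0 means $-\partial_\tau$. With $p=-\beta X/\tau$, the derivatives for $j,k=1,2$ are

$$\phi_j=p_j,\quad\phi_0=-\frac{|p|^2}{2\beta}-\vartheta',\quad\phi_{jk}=-\frac{\beta\delta_{jk}}\tau,\quad\phi_{0j}=\frac{p_j}\tau,\quad\phi_{00}=\vartheta''-\frac{|p|^2}{\beta\tau}.$$

Substituting these into (12) gives two identities:

$$\tau H+(2-\beta)\Sigma=-\frac\beta2\vartheta'+\sum_{j=1}^2\Bigl[(2-\beta-4\beta|a_j|^2)\xi_j^2+2\beta b_jp_j\xi_j+\bigl(\tfrac32+\beta-4\beta|a_j|^2\bigr)p_j^2\Bigr], \tag{18}$$

$$\Sigma+\operatorname{Re}\sum_{j=0}^2\phi_jv_j=|\xi|^2+|p|^2. \tag{19}$$

The right side of (18) is positive, by the choice of $\beta$ and because $\vartheta'<0$. The right side of (19) vanishes only if $\xi=p=0$, and then $\Sigma=\vartheta'\ne0$. So wherever $\Sigma=0$ we have both $H>0$ and $\sum\phi_jv_j\ne0$.

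If $\phi\ge0$, then $|X|^2\le(2\Theta/\beta)\tau^{\beta/2}$. Choose $\tau_0\le1/2$ so that $\phi\ge0$ and $\tau\le2\tau_0$ imply $|X|\le\delta/2$.

The set $\mathcal K=\{\phi\ge-1/2,\ \tau\ge\tau_0\}$ is compact, and $\Sigma$ grows quadratically in $\xi$. By compactness there is $\eta\in(0,1)$ with the following property. If $\Sigma$ and $v$ are formed from the gradient $\omega\,\partial\phi$ at a point of $\mathcal K$, where $1\le\omega\le1+\eta$, then

$$|\Sigma|\le\eta\quad\Longrightarrow\quad\sum\phi_{jk}\bar v_jv_k\ge\eta\quad\text{and}\quad\Bigl|\sum\phi_jv_j\Bigr|^2\ge\eta. \tag{20}$$

*Sliding the barrier.* Define $\Phi$ by

$$\Phi''(s)=(s_1^2+s^2)^{-5/8},\qquad\Phi'(-\infty)=1,\qquad\Phi(0)=0.$$

For large $s_1$ we have $1\le\Phi'\le1+\eta$. Also $|\Phi'''|\le\frac54(\Phi'')^{9/5}$. On the half-space $t\le R^{3/5}$ set

$$\varphi=\Phi(s),\qquad s=R\,\phi\!\left(\frac xR,\ 2\tau_0-\frac tR\right)-s_0,\qquad s_0\ge0.$$

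For large $R$, we have $\tau\ge\tau_0$ throughout this half-space.

At the point (16), $2\le\tau\le3$ and so $\phi\ge C_1$. Hence $\sup e^\varphi|U|\ge1$ when $s_0=0$. The supremum is continuous in $s_0$ and tends to zero as $s_0\to\infty$, so we can choose $s_0$ to make it equal to 1. Outside the rescaled set $\mathcal K$ we have $e^\varphi|U|\le e^{-R/2}$. The supremum is therefore attained, at a point $z_*=(t_*,x_*)$. Since $|U|\le1$, the value $s_*$ of $s$ at this point is nonnegative.

*Locating the contact.* Suppose that $t_*\le0$. Put

$$\sigma=(s_1^2+s_*^2)^{1/2},\qquad\kappa=R^{-1}+\sigma^{-5/4}.$$

Then $\ell\le\min(R^{3/5},\sigma^{3/4})$. For large $R$ and $s_1$, the ball of radius $\ell$ about $z_*$ lies in the half-space and in the rescaled set $\mathcal K$. On this ball $|s-s_*|\le C\sigma^{3/4}\le\sigma/4$, so $\Phi''\le C\kappa$. We also have

$$\partial\varphi=\Phi'\partial\phi,\qquad\partial^2\varphi=R^{-1}\Phi'\partial^2\phi+\Phi''\,\partial\phi\otimes\partial\phi.$$

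These formulas, and one further differentiation, give condition 1 of Lemma 2 with $\Lambda$ independent of $s_1$ and $R$. By (20), $H\ge\eta\kappa$ at $z_*$ whenever $|\Sigma|\le\eta$. This gives condition 2, once $\Lambda\ge2/\eta$ and $\varepsilon\le\eta/2$.

For condition 3, recall that $|PU|\le\varepsilon|U|^3$. There are two cases.

- If $s_*\ge s_1$, then $s\ge\sigma/4$ on the ball. So $|U|^2\le e^{-2s}\le e^{-\sigma/2}\le\kappa$ for large $s_1$.
- If $s_*<s_1$, then $\kappa\ge(2s_1)^{-5/4}$, and we require $\varepsilon\le(2s_1)^{-5/4}$.

Finally, $\kappa\le R_0^{-1}+s_1^{-5/4}\le\kappa_0$ for large $s_1$ and $R_0$. This contradicts Lemma 2.

Hence $0<t_*\le R^{3/5}$. At $z_*$ we then have $\phi\ge0$ and $\tau_0\le\tau\le2\tau_0$. It follows that $|x_*|\le\delta R/2$ and

$$|U(z_*)|=e^{-\Phi(s_*)}\ge e^{-2\Theta R/\tau_0}.$$

Apply (11) between the times $0$ and $t_*$, with $\gamma=R^{1/5}$. It yields a point $y$ with $|U(y,0)|\ge e^{-CR}$ and $|y-x_*|\le CR^{4/5}$. For large $R_0$ this distance is at most $\delta R/2$. ∎

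### 4.5 Counting the arms

We need a classical fact about one complex variable. Let $g$ be holomorphic near the disc $|\zeta|\le4L$. Suppose that $|g|\le1$ on this disc, and that $|g(\zeta_0)|\ge e^{-n}$ for some $|\zeta_0|\le L$. Then

$$\int_{-L}^L\left(\Bigl|\operatorname{Im}\frac{g'}g\Bigr|+\frac1L\log\frac1{|g|}\right)d\zeta\le Cn. \tag{21}$$

To see this, scale to $4L=1$ and let $\mathcal B$ be the Blaschke product over the zeros in $|\zeta|\le3/4$. Each factor has modulus at most $16/19$ at $\zeta_0$, and $|g|\le|\mathcal B|$, so there are at most $Cn$ factors. Each contributes a bounded amount to (21). In $|\zeta|<3/4$ we can write $g/\mathcal B=e^{-q}$, with $\operatorname{Re}q\ge0$ and $\operatorname{Re}q(\zeta_0)\le n$. Harnack's inequality then gives $\operatorname{Re}q+|q'|\le Cn$ on the segment.

*Proof of Theorem 1.* Fix $\varepsilon\le R_0^{-2}$ small enough for Lemma 3. Until the last line, $u$ and $h$ refer to $U$. Define

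$$R(x)=\min\Bigl\{R\ge R_0:\ \max_{Z_R(x)}|U|\ge e^{-R}\Bigr\}.$$

The definition gives $R(x)\le R_0+h(x)$ and $R(x')\le R(x)+|x-x'|$.

Write $R=R(x)$. If $R=R_0$, case (a) of Lemma 1 applies. If $R>R_0$, then $\max_{Z_R(x)}|U|=e^{-R}$ by continuity, and case (b) applies. In either case, let $\mathcal M(r)$ be the maximum modulus of the extension on $\mathbb D(x,r)$. Lemma 1 gives $\mathcal M(4\delta R)\le2$, and Lemma 3 gives $\mathcal M(\delta R)\ge e^{-CR}$. By Hadamard's three-circles theorem, $\log\mathcal M(r)$ is convex in $\log r$. Therefore

$$\log\frac{\mathcal M(4L)}{\mathcal M(L)}\le CR\qquad\text{for all }L\le\delta R.$$

Translate $x$ to the origin and set $F=U(\cdot,0)/\mathcal M(4L)$. Let $(\zeta_1,\zeta_2)$ be a point of $\mathbb D(0,L)$ where $|F|$ is largest. Applying (21) to $F(\zeta_1,\cdot)$ shows that $n(x_2)=-\log|F(\zeta_1,x_2)|$ satisfies

$$\int_{-L}^Ln(x_2)\,dx_2\le CLR.$$

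Applying (21) to $F(\cdot,x_2)$ gives $\int_{-L}^L|u_1|\,dx_1\le Cn(x_2)$. We integrate over $x_2$ and repeat the argument with the coordinates exchanged. This yields

$$\int_{B(x,L)}|u|\le CL\,R(x)\qquad\text{for }L\le\delta R(x). \tag{22}$$

If $L>\delta R(x)$, then $R(x')\le CL$ for all $x'\in B(x,L)$. Vitali's lemma provides points $x_i\in B(x,L)$ such that the discs $B(x_i,\delta R(x_i))$ cover $B(x,L)$, while the concentric discs of one fifth the radius are disjoint. Thus $\sum R(x_i)^2\le CL^2$, and summing (22) gives $\int_{B(x,L)}|u|\le CL^2$.

The two cases together give (7) for $U$. Undoing the fixed rescaling changes only the constant. ∎

## 5. Topological Constraints

A *homogeneous state* is a probability distribution on solutions, with a common bound $M$, that is invariant under spatial translations. As before, we exclude the zero field. A solution in a periodic box, given a uniformly random shift, is one example. We do not assume ergodicity, mixing, or stationarity in time.

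### 5.1 Charge fluctuations

**Theorem 2.** *In every homogeneous state, $\langle|u|\rangle\le C$. For every smooth window, and for the disc,*

$$\langle|Q_L[w]|\rangle\le C_wL,\qquad\lim_{L\to\infty}\frac{\langle|Q_L[w]|\rangle}L=0. \tag{23}$$

*Proof.* By (7), the average of $|u|$ over $B(0,L)$ has upper limit at most $C$ for each solution. Apply Fatou's lemma to the corresponding averages of the bounded field $\min(|u|,n)$. Homogeneity gives $\langle\min(|u|,n)\rangle\le C$, and we let $n\to\infty$. The first part of (23) now follows from (3), because $m_w$ is a finite measure.

For the limit, split $u$ according to whether $|u|\le n$. The bounded part has a finite spectral measure $\mu_n$, which we take to be uncentered and summed over components. Its contribution to $Q_L/L$ has mean square at most

$$C\int|\hat m_w(Lk)|^2\mu_n(dk).$$

Since $\hat m_w$ vanishes at the origin and at infinity, this tends to zero by dominated convergence. The remaining part contributes at most $C_w\langle|u|\,1_{|u|>n}\rangle$ to the mean, which is small for large $n$. ∎

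Thus $Q_L/L$ tends to zero in probability. The Gaussian limit predicted in Section 3 is impossible, for any values of $b_1,b_2,c$.

### 5.2 The correlation function

To control second moments we assume that $\langle h\rangle<\infty$. This holds if $\log|A|$ has a finite mean, and in particular if $|A|$ at a single point has a bounded probability density. The passage from a square-integrable field to a spectral bound on its charge is known [8]. What we add is the square integrability itself.

**Theorem 3.** *In a homogeneous state with $\langle h\rangle<\infty$, every smooth window satisfies*

$$\lim_{L\to\infty}\frac{\langle Q_L[w]^2\rangle}{L^2}=0,\qquad\int_1^\infty\langle Q_L[w]^2\rangle\frac{dL}{L^3}\le C_w(1+\langle h\rangle). \tag{24}$$

*Suppose also that, for large $r$, $G_\rho$ is a locally integrable function with a fixed sign in some open sector. Then $G_\rho$ is integrable at infinity in every closed subsector.*

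*Proof.* Let $N(x)=\int_{B(x,1)}|u|$ and $J=2+h$. Theorem 1 gives $N\le CJ$, so it suffices to bound $\langle NJ\rangle$ in order to bound $\langle N^2\rangle$. Define

$$\mathcal T(x,y)=\frac{4N(x)}{\pi J(x)}\,1_{|x-y|\le J(x)/2}.$$

By homogeneity, $\langle\int\mathcal T(0,y)\,dy\rangle=\langle\int\mathcal T(x,0)\,dx\rangle$. The left side is $\langle NJ\rangle$. On the right, $|x|\le J(x)/2$ and the Lipschitz property imply $J(x)\ge2J(0)/3$ and $|x|\le J(0)$. Using Theorem 1 on the scale $J(0)$, we find

$$\int\mathcal T(x,0)\,dx\le\frac C{J(0)}\int_{B(0,J(0)+1)}|u|\le CJ(0).$$

Therefore

$$\langle N^2\rangle\le C(1+\langle h\rangle). \tag{25}$$

By the Bochner–Schwartz theorem, $u$ now has a spectral measure $\mu$. Test $u$ against $\chi(x)e^{ik_0\cdot x}$, where $\chi\ge0$ is smooth, radial, of unit integral, and supported in the unit disc. Since $\hat\chi\ge1/2$ on the unit disc, $\mu(B(k_0,1))\le C\langle N^2\rangle$ for every $k_0$. From (3),

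$$\frac{\langle Q_L[w]^2\rangle}{L^2}\le C\int|\hat m_w(Lk)|^2\mu(dk),\qquad|\hat m_w(k)|\le\frac{C_w|k|}{(1+|k|)^4}.$$

For $L\ge1$ the integrand is at most $C_w(1+|k|)^{-6}$, and it tends to zero for each $k$. Its integral against $dL/L$ over $L\geq1$ obeys the same bound. This proves (24).

For the last assertion, take a unit vector $e$ in the sector. Choose nonnegative smooth windows $w_1$ and $w_2$, concentrated near $e$ and $0$. We arrange that $W(x)=\int w_1(x+y)w_2(y)\,dy$ is positive at $e$ and is supported inside the sector, away from the origin. Then

$$\langle Q_L[w_1]Q_L[w_2]\rangle=L^2\int G_\rho(x)W(x/L)\,dx. \tag{26}$$

For $L$ beyond some $L_0$, the integrand has a fixed sign. The Cauchy–Schwarz inequality and (24) give

$$\int|G_\rho(x)|\left(\int_{L_0}^\infty W(x/L)\frac{dL}L\right)dx<\infty.$$

The inner integral is bounded below when $x$ is large and its direction is near $e$. Finitely many such directions cover a closed subsector. ∎

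In particular, suppose that $G_\rho=(f(\theta)+o(1))\,g(r)$ uniformly in $\theta$, with $g>0$ and with $f$ continuous and not identically zero. Then

$$\int^\infty g(r)\,r\,dr<\infty. \tag{27}$$

A power law must therefore have $\alpha>2$, even when $f$ has zero mean. Tails such as $f(\theta)/(r^2\log r)$ are excluded as well.

The tail (6) is also impossible if we replace the assumption on $h$ by the assumption that $Q_L[w]$ has bounded kurtosis for smooth windows. Hölder's inequality then gives $\langle Q_L^2\rangle\le C_w\langle|Q_L|\rangle^2$, which is $o(L^2)$ by Theorem 2. The tail (6) would instead make (26) of order $L^2$.

A finite second moment of $N$ cannot by itself give a better exponent. Take a smooth field $A_0$ that equals 1 outside a disc and has two nondegenerate zeros of opposite charge, separated by a vector $e$. Multiply together translates of $A_0$ or $\bar A_0$ centered at the points of a unit Poisson process. Choose between the two by the sign of an independent centered Gaussian field with covariance $(1+r^2)^{-a/2}$, where $a>0$. The signs have covariance $\mathcal C(x)=(2/\pi)\arcsin[(1+r^2)^{-a/2}]$, and for large $r$

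$$G_\rho(x)=2\mathcal C(x)-\mathcal C(x+e)-\mathcal C(x-e)\simeq f(\theta)/r^{2+a}.$$

These fields have $\langle N^2\rangle<\infty$ and realize every exponent above 2. They are not solutions of (1).

## 6. Conclusions

The perimeter law proposed in [4] follows from the complex Ginzburg–Landau dynamics, once it is averaged over contours and corrected for holes. The constant depends on the parameters and the amplitude bound, but not on the solution or the system size. In homogeneous states the mean absolute charge is smaller than the perimeter by a factor that tends to zero, and this rules out generic scale invariance for the defect charge.

Our statements about $G_\rho$ need the further assumption on $h$ or on the kurtosis, and we have not shown that either holds automatically. Nor do our bounds determine the actual decay rate in defect turbulence, which the simulations of [4] suggest is considerably faster.
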